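# Connected Domination, VC-Dimension and Output-Sensitive Enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which graph classes allow the minimal connected dominating sets to be listed in time polynomial in their number. The deciding parameter is the *connected VC-dimension*, defined by the neighborhoods of single vertices and of the components of an induced subgraph. On every class where it is bounded, we enumerate these sets in incremental polynomial time. This covers planar graphs, disk graphs, line graphs and $K_t$-free string graphs. The key is a sample compression lemma for families whose VC-dimension is bounded only locally.

Conversely, every hereditary class of unbounded connected VC-dimension encodes the minimal transversals of all hypergraphs, once vertices may be prescribed. For classes closed under induced minors we obtain a full dichotomy. Enumeration takes incremental polynomial time unless the class contains all split graphs or all co-bipartite graphs, in which case it is as hard as hypergraph dualization.

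We also achieve polynomial delay and space on every class excluding a topological minor. Finally, the associated extension problem is NP-complete already for one given vertex.

## 1 Introduction

An enumeration algorithm can be measured against its input alone, or against input and output together. We take the second view. An algorithm is *output-polynomial* if its total time is polynomial in the input size and the number of solutions. It is *incremental polynomial* if, after $i$ outputs, it finds another solution or stops in time polynomial in $i$ and the input size. It has *polynomial delay* if this time is polynomial in the input size alone.

The reference problem of the area is to list the minimal transversals of a hypergraph. It is equivalent to listing minimal dominating sets [9] and can be solved in output-quasi-polynomial time [8]. A quasi-polynomial lower bound was recently derived from the Exponential Time Hypothesis [13]. As refutations of that hypothesis have since been announced (see [4]), we state hardness only through reductions. A problem is *transversal-hard* if an output-polynomial algorithm for it would give one for minimal transversals. On the positive side, Mary [17] proved that hypergraphs of bounded VC-dimension can be dualized in incremental polynomial time.

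Much less is known about connected dominating sets (CDS). After Lokshtanov *et al.* [15] broke the $2^n$ barrier, Abu-Khzam *et al.* [1] listed all minimal CDS in time $O(1.9896^n)$. They asked about polynomial delay, and whether the extension problem belongs to W[3]. Enumeration is transversal-hard on split graphs [1,9], on co-bipartite graphs and on 2-degenerate bipartite graphs [12]. Output-polynomial algorithms are known for bounded clique-width [6], bounded degree [12] and chordal bipartite graphs [5]. We know of no earlier one for planar or unit disk graphs.

Minimal CDS are the minimal transversals of the minimal separators [9], but this does not make Mary's theorem applicable. Join two vertices by $t$ paths of length three. The resulting planar graph has at least $2^t$ minimal separators, and they shatter a set of size $t$.

In this paper, we identify the parameter that takes the place of VC-dimension when connectivity is required. We prove that it yields incremental polynomial time, and we give a structural converse. The main idea is that a missing solution can be exposed either by combining a few known solutions, or by a majority vote among a few neighborhoods obtained from them.

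Combining boundedly many known solutions is familiar from dualization under bounded conformality [11] and bounded VC-dimension [17]. The majority vote follows the compression scheme of Moran and Yehudayoff [18]. Their scheme needs one family of bounded VC-dimension, and our neighborhoods need not form one. We overcome this with a fixed-point argument. Our polynomial-delay algorithm uses the ordered generation method of [7,14], with an ordering adapted to connectivity.

## 2 Definitions, Preliminaries and Summary of Main Results

Graphs are finite and simple. An input graph $G=(V,E)$ is connected and has $n\ge 2$ vertices. We identify components with their vertex sets and write $N[T]$ for the closed neighborhood of $T\subseteq V$. A *CDS* is a set $D$ with $N[D]=V$ and $G[D]$ connected. A class is *hereditary* if it is closed under vertex deletion. *Induced minors* arise by deleting vertices and contracting edges. A graph is a *topological minor* of $G$ if one of its subdivisions is a subgraph of $G$.

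A set family *shatters* $W$ if every subset of $W$ is the intersection of $W$ with a member. Its *VC-dimension* is the largest size of a shattered set. For $U\subseteq V$, let
$$\mathcal H_U=\{N[v]: v\in V\}\ \cup\ \{N[T]: T \text{ is a component of } G[U]\}.$$

**Definition.** The *connected VC-dimension* $\mathrm{cvc}(G)$ is the maximum VC-dimension of $\mathcal H_U$ over all $U\subseteq V$.

Let $\mathrm{vc}(G)$ and $\kappa(G)$ be the corresponding maxima for the first and the second family alone. We use four known facts.

- **(F1)** A family of VC-dimension at most $d$ has at most $\sum_{i\le d}\binom ti$ different intersections with a $t$-set (Sauer–Shelah). Hence $\max\{\mathrm{vc},\kappa\}\le \mathrm{cvc}\le \mathrm{vc}+\kappa+1$.
- **(F2)** If $\mathcal F$ has VC-dimension at most $d$, then the dual family of the sets $\{E\in\mathcal F: v\in E\}$ has VC-dimension less than $2^{d+1}$ [2].
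- **(F3)** For distributions $\alpha,\beta$ on a finite set, put $\|\alpha-\beta\|_{\mathcal F}=\max_{E\in\mathcal F}|\alpha(E)-\beta(E)|$. Let $\mathcal F$ have VC-dimension at most $d$, where $d\geq1$, and let $\beta$ be the empirical distribution of $k$ independent samples from $\alpha$. Then $\mathbb E\|\alpha-\beta\|_{\mathcal F}\le C\sqrt{d/k}$ for an absolute constant $C$ [21, Theorem 8.3.23].
- **(F4)** A hereditary class on which $\mathrm{vc}$ is unbounded contains all bipartite, all split or all co-bipartite graphs [3].

**Observation 1.** Every superset of a CDS is a CDS.

Hence a CDS can be *pruned* to a minimal one in polynomial time by trying to delete its vertices in a fixed order.

**Observation 2.** Let $F$ be a CDS, and let $U\subseteq F$ be a dominating set such that $G[U]$ has $c$ components. Then $U\cup X$ is a CDS for some $X\subseteq F$ with $|X|\le 2(c-1)$.

*Proof.* If $c\geq2$, take a shortest path $v_0,\dots,v_l$ in $G[F]$ from one component of $G[U]$ to the rest of $U$. If $l\ge4$, a vertex of $U$ dominating $v_2$ gives a shorter such path. So adding at most two vertices reduces the number of components. Repeat. ∎

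**Observation 3.** If $|W|\ge2$ and $W$ is shattered by the sets $N[T]$, where $T$ ranges over the components of $G[U]$, then $W\cap U=\emptyset$.

*Proof.* A vertex of $U$ lies in only one of these sets. ∎

Our main result is Theorem 1: bounded $\mathrm{cvc}$ gives incremental polynomial time. Theorem 2 gives polynomial delay when a topological minor is excluded. Theorem 3 is the converse to Theorem 1, and Theorem 4 is the dichotomy.

## 3 A CDS enumeration algorithm

Fix $d\ge1$ with $\mathrm{cvc}(G)\le d$. The algorithm uses integers $s\le a$ and $r$ that depend only on $d$ and are chosen in Lemma 4. Put $p=a^s$ and $b=2(p+a)+a$.

We maintain a list $\mathcal G$ of minimal CDS, starting with the one obtained by pruning $V$. A CDS is *fresh* if it contains no member of $\mathcal G$. Freshness is easy to test, and pruning a fresh CDS gives a new solution.

The *pieces* of a set $U$ are the components of $G[U]$ and the singletons $\{v\}$ with $v\notin N[U]$. A *recombination* is a set
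$$X\cup\bigcup_{j=1}^{\ell}\bigl(D_j\setminus\{z_j\}\bigr),\qquad X\subseteq V,\ \ |X|\le b,\ \ 0\le\ell\le a,\ \ z_j\in D_j\in\mathcal G.$$

**Rule 1.** If some recombination is a fresh CDS, prune it, output the result and add it to $\mathcal G$.

**Rule 2.** For every sequence $T_1,\dots,T_r$ of pieces of (possibly different) recombinations, form the set of vertices that lie in at most $r/2$ of the sets $N[T_i]$. If one of the sets so formed is a fresh CDS, prune it, output the result and add it to $\mathcal G$.

The algorithm stops when neither rule applies. We must show that $\mathcal G$ is then complete. So assume that a minimal CDS $D^*$ is missing and that Rule 1 does not apply.

The set $V\setminus D^*$ meets every member of $\mathcal G$. Let $Z\subseteq V\setminus D^*$ be inclusion-minimal with this property, and let $F=V\setminus Z$. Then $F$ is a CDS, and every CDS contained in $F$ is fresh. We will show that Rule 2 forms $F$.

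By minimality, each $z\in Z$ has a witness $D_z\in\mathcal G$ with $D_z\cap Z=\{z\}$. Define
$$U_v=\begin{cases}D_v\setminus\{v\}& \text{if } v\in Z,\\ \{v\}&\text{if } v\in F.\end{cases}$$
For a sequence $S$ of at most $a$ vertices, let $U_S$ be the union of the sets $U_v$ over its entries. This is a recombination contained in $F$.

We view each piece $T$ as a guess $N[T]$ for $Z$. Its *error set* is the symmetric difference $\mathrm{err}(T)=N[T]\,\triangle\, Z$. Taking symmetric differences with a fixed set preserves VC-dimension, so we have the following.

**Lemma 1.** For each $S$, the error sets of the pieces of $U_S$ form a nonempty family of VC-dimension at most $d$.

**Lemma 2.** If $z\in Z$ is an entry of $S$, then $z\in N[T]$ for every piece $T$ of $U_S$.

*Proof.* The set $U_S\cup\{z\}$ contains $D_z$, so it is a CDS. Hence $z$ is adjacent to every component of $G[U_S]$ and dominates every vertex outside $N[U_S]$. ∎

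Pieces of different sets $U_S$ may overlap or be adjacent, so the definition of $\mathrm{cvc}$ does not control all of them at once. The next lemma controls boundedly many well-chosen ones. For $A=(x_1,\dots,x_a)\in V^a$ and $J=(j_1,\dots,j_s)\in[a]^s$, write $A_J=(x_{j_1},\dots,x_{j_s})$.

**Lemma 3.** For every $A\in V^a$, one can choose a piece $T_J$ of $U_{A_J}$ for each $J\in[a]^s$ such that

1. $\mathrm{err}(T_J)$ contains no entry of $A_J$;
2. the family $\{\mathrm{err}(T_J):J\in[a]^s\}$ has VC-dimension at most $d$.

*Proof.* By Lemma 2, condition 1 only requires that $N[T_J]$ avoid the entries of $A_J$ that lie in $F$. These entries belong to $U_A$. If some vertex $w$ lies outside $N[U_A]$, we can therefore take $T_J=\{w\}$ for all $J$.

Otherwise $U_A$ is dominating. If $G[U_A]$ had at most $p+a$ components, Observation 2 would extend $U_A$ to a CDS inside $F$ by at most $2(p+a)$ vertices. This would be a fresh recombination, and Rule 1 would apply. So there are $p$ distinct components $C_J$ of $G[U_A]$, one for each $J$, that contain no entry of $A$.

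Each $C_J$ contains a piece $T_J$ of $U_{A_J}$. To see this, pick $t\in C_J$. Either $\{t\}$ is such a piece, or $t\in N[T]$ for a component $T$ of $G[U_{A_J}]$. In the second case, $T\cup\{t\}$ is a connected subset of $U_A$, so $T\subseteq C_J$.

The entries of $A$ in $F$ lie in other components of $G[U_A]$, and thus outside $N[T_J]$. This gives condition 1. The sets $T_J$ are connected, pairwise disjoint and pairwise non-adjacent. Hence they are the components of the subgraph induced by their union, which gives condition 2. ∎

## 4 From local bounds to a global majority

It remains to turn Lemmas 1 and 3 into a vote that is correct at every vertex. This step does not involve graphs.

**Lemma 4.** For every $d\ge1$ there are positive integers $s=O(d)$ and $a,r=2^{O(d)}$, with $s\le a$, for which the following holds. Let $V$ be a finite nonempty set. For each $S\in V^s$, let $\mathcal E_S$ be a nonempty family of subsets of $V$ of VC-dimension at most $d$. Suppose that for every $A\in V^a$ there are sets $E^A_J\in\mathcal E_{A_J}$, for $J\in[a]^s$, such that

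1. $E^A_J$ contains no entry of $A_J$;
2. $\{E^A_J:J\in[a]^s\}$ has VC-dimension at most $d$.

Then there are $E_1,\dots,E_r\in\bigcup_S\mathcal E_S$, not necessarily distinct, such that every element of $V$ lies in fewer than $r/2$ of them.

*Proof.* Let $\varepsilon=1/25$ and $k(t)=\lceil C^2t/\varepsilon^2\rceil$. By (F3), $k(t)$ samples give expected deviation at most $\varepsilon$ in VC-dimension $t$. Put
$$s=k(d),\qquad m=k(2^{d+1}),\qquad a=25\,(s^2m+s)^2 .$$
By (F1), a union of $m$ families of VC-dimension at most $d$ has VC-dimension at most some $d'=O(d)$. Put $r=k(2^{d'+1})$, and suppose that the conclusion fails.

*Step 1: hard distributions.* We claim that for every $\mathbf S=(S_1,\dots,S_m)\in(V^s)^m$ there is a distribution $\mu_{\mathbf S}$ on $V$ with
$$\mu_{\mathbf S}(E)\ge 1/3\qquad\text{for all } E\in\mathcal E_{S_1}\cup\dots\cup\mathcal E_{S_m}.\tag{1}$$
If not, the minimax theorem gives a distribution on this union under which every $v\in V$ is covered with probability less than $1/3$. Apply (F3) to the dual family, using (F2). Some sample of $r$ sets then covers every $v$ fewer than $(1/3+\varepsilon)r<r/2$ times, contrary to our assumption.

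*Step 2: a fixed point.* For a distribution $\alpha$ on $V$, let $\Phi(\alpha)$ be the law of the following random element. Draw the $sm$ entries of $\mathbf S$ independently from $\alpha$, and then draw an element from $\mu_{\mathbf S}$. The map $\Phi$ is a polynomial map from the simplex of distributions to itself. By Brouwer's theorem, there is a distribution $\pi$ with $\Phi(\pi)=\pi$.

*Step 3: the chosen sets separate two distributions.* Fix $A\in V^a$, and let $\hat A$ be the empirical distribution of its entries. If $J$ is uniform in $[a]^s$, then $A_J$ consists of $s$ independent samples from $\hat A$. The set $E^A_J$ avoids this sample and belongs to the family in condition 2, which does not depend on $J$. So (F3) gives
$$\mathbb E_J\ \hat A(E^A_J)\le\varepsilon.\tag{2}$$

Next draw $J_1,\dots,J_m$ independently and uniformly, and draw $v$ from $\mu_{(A_{J_1},\dots,A_{J_m})}$. Then $v$ has law $\Phi(\hat A)$. By (1), the expected fraction of indices $i$ with $v\in E^A_{J_i}$ is at least $1/3$.

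For $w\in V$, let $R_w=\{J: w\in E^A_J\}$. By condition 2 and (F2), these sets have VC-dimension less than $2^{d+1}$. By (F3), the fraction of the $J_i$ in $R_w$ differs from the density of $R_w$ in $[a]^s$ by at most $\varepsilon$, in expectation and uniformly over $w$. Taking $w=v$, the expected density of $R_v$ is at least $1/3-\varepsilon$. In other words,
$$\mathbb E_J\ \Phi(\hat A)(E^A_J)\ge 1/3-\varepsilon.\tag{3}$$

*Step 4: they cannot do so for random $A$.* Now draw the entries of $A$ independently from $\pi$. Fix $J$, and abbreviate $\|\cdot\|_{\mathcal E_{A_J}}$ by $\|\cdot\|$. We claim that
$$\mathbb E_A\|\Phi(\hat A)-\pi\|\le3\varepsilon\qquad\text{and}\qquad\mathbb E_A\|\hat A-\pi\|\le3\varepsilon.\tag{4}$$

Draw $s$ groups of $sm$ positions each, all independent and uniform in $[a]$. The entries of $A$ at the positions of group $l$ form a tuple $\mathbf S$; draw $v_l$ from $\mu_{\mathbf S}$. Let $\beta$ be the empirical distribution of $v_1,\dots,v_s$. Given $A$, these elements are independent with law $\Phi(\hat A)$. Hence $\mathbb E\|\beta-\Phi(\hat A)\|\le\varepsilon$.

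With probability at least $1-(s^2m+s)^2/a=1-\varepsilon$, the positions are distinct and none occurs in $J$. Condition on any such choice of positions and on $A_J$. This fixes the family $\mathcal E_{A_J}$, while $v_1,\dots,v_s$ are independent with law $\Phi(\pi)=\pi$. Since $\|\beta-\pi\|\le1$ always, (F3) gives $\mathbb E\|\beta-\pi\|\le2\varepsilon$.

The triangle inequality proves the first bound in (4). The second follows in the same way, with each group consisting of one position and $v_l$ being the entry at that position.

Finally, $E^A_J\in\mathcal E_{A_J}$. Averaging over $A$ and $J$, we get from (2), (3) and (4) that
$$\tfrac13-2\varepsilon\ \le\ \mathbb E\bigl[\Phi(\hat A)(E^A_J)-\hat A(E^A_J)\bigr]\ \le\ 6\varepsilon .$$
This is false for $\varepsilon=1/25$. ∎

**Theorem 1.** For every fixed $d$, the minimal CDS of graphs with $\mathrm{cvc}(G)\le d$ can be enumerated in incremental polynomial time. After $i$ outputs, the algorithm deterministically finds a new solution or stops within time $i^{2^{O(d)}}\,n^{2^{O(d^2)}}$.

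*Proof.* Every output is a new minimal CDS. Suppose that a solution is missing and Rule 1 does not apply, and define $Z$ and $F$ as in Section 3. Let $\mathcal E_S$ consist of the error sets of the pieces of $U_S$. Lemmas 1 and 3 verify the hypotheses of Lemma 4.

We obtain pieces $T_1,\dots,T_r$ of recombinations such that each vertex lies in fewer than $r/2$ of their error sets. Thus a vertex of $Z$ lies in more than $r/2$ of the sets $N[T_j]$, and a vertex of $F$ in fewer than $r/2$. So Rule 2 forms the fresh CDS $F$.

There are at most $(in+1)^a(n+1)^b$ recombinations, each with at most $n$ pieces. Since $a,r=2^{O(d)}$ and $b=2^{O(d^2)}$, trying both rules takes the stated time. ∎

**Corollary 1.** Minimal CDS can be enumerated in incremental polynomial time on the following classes.

1. Classes with bounded $\mathrm{vc}$ and no induced $K_{1,t}$, such as line graphs and unit ball graphs in fixed dimension.
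2. Disk graphs, even if no geometric representation is given.
3. Classes of bounded clique number that exclude an induced minor, such as planar graphs and $K_t$-free string graphs.

*Proof.* By (F1), it suffices to bound $\mathrm{vc}$ and $\kappa$.

1. A vertex lies in $N[T]$ for at most $t$ components $T$ of $G[U]$, so $2^{\kappa-1}\le t$.

2. Keszegh [10] proved that the intersection hypergraph of one finite family of pseudo-disks with respect to another has VC-dimension at most 4. This gives $\mathrm{vc}\le4$. Enlarge the disks slightly, so that intersecting disks share interior points and the graph is unchanged. Inside the union of the disks of each component of $G[U]$, choose a thin tree-shaped Jordan region that meets the same disks outside $U$ as this union. These regions are pairwise disjoint, so they are pseudo-disks. With Observation 3, this gives $\kappa\le4$.

3. We may assume that the class is hereditary. Let $H$ be the excluded induced minor. The class omits the 1-subdivision of $H$, which is bipartite. It also omits a large clique, which is split and co-bipartite. So $\mathrm{vc}$ is bounded by (F4). Suppose that components shatter a very large set. By Ramsey's theorem, it has an independent subset of size $|V(H)|$, which we identify with $V(H)$. For each edge of $H$, take a component adjacent to exactly its two ends within this subset. This yields $H$ as an induced minor, a contradiction. ∎

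**Remark.** Item 3 includes chordal bipartite graphs, and so recovers the result of [5]. Applied to the split graphs of Lemma 8 below, Theorem 1 also implies Mary's theorem [17], with a worse exponent.

## 5 Polynomial delay is possible on sparse graphs

In this section, $G$ has no $K_h$ as a topological minor, where $h\geq 3$. Put $\gamma=10h^2$ and $k=\gamma(\gamma+3)$.

Every graph of average degree at least $4q$ has a $q$-connected subgraph [16]. Every $10q$-connected graph is $q$-linked, meaning that any $q$ disjoint pairs of vertices can be joined by disjoint paths [20]. Consequently, a nonempty graph with at least $\gamma$ times as many edges as vertices has a $(10\binom h2+h)$-connected subgraph. In this subgraph, *any* $h$ vertices are the branch vertices of a subdivision of $K_h$: choose $h-1$ neighbors for each of them, all distinct and outside the $h$ vertices, and link these neighbors in pairs.

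**Lemma 5.** For every nonempty $W\subseteq V$, one can find in polynomial time a vertex $v\in W$, a set $B\subseteq W$ containing $N[v]\cap W$, and a collection $\mathcal B$ of components of $G-W$ such that

1. $|B|+|\mathcal B|\le k+1$;
2. every component of $G-W$ that is adjacent to $v$ and not in $\mathcal B$ has all its neighbors in $B$.

*Proof.* Start with $\Gamma=G[W]$ and consider the components of $G-W$ one at a time. If a component has two neighbors in $W$ that are not yet adjacent in $\Gamma$, add one such edge and call the component *used*. The final graph $\Gamma$ is a topological minor of $G$, so it has fewer than $\gamma|W|$ edges. In particular, fewer than $\gamma|W|$ components are used. The neighbors of an unused component form a clique in $\Gamma$.

Let $G'$ arise from $G$ by deleting the unused components and contracting each used one. Suppose that $G'$ has at least $\gamma|V(G')|$ edges, and take a highly connected subgraph as above. The contracted vertices are independent, so this subgraph contains at least $h$ vertices of $W$. Choose them as branch vertices of a subdivision of $K_h$. Each contracted vertex is then an inner vertex of at most one path, so the subdivision lifts to $G$, a contradiction.

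Thus $G'$ has fewer than $\gamma(1+\gamma)|W|$ edges. By averaging, there is $v\in W$ for which $\deg_\Gamma(v)$ plus the number of adjacent used components is at most $2\gamma+\gamma(1+\gamma)=k$. Let $B=N_\Gamma[v]$, and let $\mathcal B$ consist of these components. ∎

Choose $v_n,v_{n-1},\dots,v_1$ in this order, each time applying Lemma 5 to the set of vertices not yet chosen. Let $L_i=\{v_{i+1},\dots,v_n\}$. Let $\mathcal S_i$ consist of the inclusion-minimal sets $D\subseteq V\setminus L_i$ for which $D\cup L_i$ is a CDS. Then $\mathcal S_0=\{\emptyset\}$, and $\mathcal S_n$ is the set of minimal CDS.

For $i\geq1$, the *parent* of $D\in\mathcal S_i$ is the member of $\mathcal S_{i-1}$ obtained from $D\setminus\{v_i\}$ by greedy deletion in a fixed order. This arranges the sets in a tree with levels $0,\dots,n$.

**Lemma 6.** For $1\le i\le n$, every $D'\in\mathcal S_{i-1}$ has a child, and every child $D$ satisfies $|D\setminus D'|\le3k+1$.

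*Proof.* If $D'\cup L_i$ is a CDS, then $D'$ is its own child. Otherwise $D'\cup\{v_i\}$ is a child.

Let $D$ be any child, and put $v=v_i$. If $v\in D$, then $D\setminus\{v\}$ already belongs to $\mathcal S_{i-1}$, so $D\setminus D'=\{v\}$. Otherwise put $U=D'\cup L_i$ and $F=D\cup L_i$. Both $F$ and $U\cup\{v\}$ are CDS, and we may assume $U\subsetneq F$.

Take $B$ and $\mathcal B$ from Lemma 5, applied to $W=V\setminus L_i$. For each $u\in B$, put one vertex of $F\cap N[u]$ into a set $X_0$, choosing $u$ itself if $u\in F$. The vertices not dominated by $U$ lie in $N[v]\cap W\subseteq B$. Hence $U\cup X_0$ is dominating.

Every component of $G[U]$ contains a neighbor of $v$. So it contains either a vertex of $B\cap F\subseteq X_0$, or a component $T$ of $G[L_i]$ adjacent to $v$. Suppose $T\notin\mathcal B$. As $F$ is connected and larger than $T$, the set $T$ has a neighbor in $F$. This neighbor lies in $B\cap F\subseteq X_0$.

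It follows that every component of $G[U\cup X_0]$ meets $X_0$ or contains a member of $\mathcal B$. So there are at most $k+1$ components. By Observation 2, there is $X\subseteq F$ with $|X|\le3k+1$ such that $U\cup X$ is a CDS. The minimality of $D$ gives $D\subseteq D'\cup X$. ∎

**Theorem 2.** The minimal CDS of a graph with no $K_h$ as a topological minor can be enumerated with delay $n^{O(h^4)}$ and polynomial space.

*Proof.* Traverse the tree depth-first. By Lemma 6, we can generate the children of a node by trying all additions of at most $3k+1$ vertices, and testing membership and parenthood for each. Every branch reaches level $n$, so $O(n)$ nodes are visited between two outputs. Only the current branch is stored. ∎

This covers planar graphs and all proper minor-closed classes, and it generalizes the bounded-degree result of [12]. On these classes, the total time is within a polynomial factor of the number of solutions. It is therefore also optimal in the input-sensitive sense, up to that factor.

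## 6 Lower bounds and dichotomies

In the *prescribed version* of the problem, the input also contains a set $R\subseteq V$. The *solutions* of $(G,R)$ are the inclusion-minimal sets among the CDS that contain $R$. Let $G^R$ arise from $G$ by attaching a new leaf to every vertex of $R$.

**Lemma 7.** The minimal CDS of $G^R$ are the solutions of $(G,R)$, and $\mathrm{cvc}(G^R)\le\mathrm{cvc}(G)+2$.

*Proof.* The vertices of $R$ are cut vertices of $G^R$, so they belong to every CDS. The new leaves can then be removed from any CDS. This proves the first claim.

Let $\mathcal H_U$ shatter $W$ in $G^R$, with $|W|\ge3$. A new leaf lies in at most three members of $\mathcal H_U$, so $W\subseteq V$. Every member that contains two vertices of $V$ agrees on $V$ with a member of $\mathcal H_{U\cap V}$ in $G$. So deleting two elements from $W$ leaves a set shattered in $G$. ∎

Let $H$ be a hypergraph on the vertex set $X$, with at least one edge and no empty edge. We say that $(G,R)$ *encodes* $H$ if $X\subseteq V\setminus R$, the set $R\cup Y$ is a solution for every minimal transversal $Y$ of $H$, and there are at most $n^2$ other solutions. The following constructions are those of [1,9,12], up to small changes.

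**Lemma 8.** Each of the following encodes $H$.

1. The incidence graph of $H$, with $X$ made a clique, and $R=\emptyset$. This is a split graph.
2. The graph from item 1, with the edge vertices also made a clique and a new vertex $x_0$ adjacent exactly to $X$, and $R=\emptyset$. This is a co-bipartite graph.
3. Any graph with vertex set $X\,\dot\cup\,R$ in which $G[R]$ has one component $T_0$ adjacent to all of $X$, one further component $T_e$ with neighborhood $e$ for each edge $e$, and no other components.

*Proof.* In items 1 and 2, a subset of the clique containing $X$ is a CDS exactly when it is a transversal. In item 1, an edge vertex can be removed from every CDS of size at least two. In item 2, the edge vertices do not dominate $x_0$, and a CDS that meets both cliques contains an adjacent pair that is itself a CDS. So all other solutions have at most two vertices.

In item 3, the set $R\cup Y$ is dominating for every $Y\subseteq X$. It is connected exactly when $Y$ meets every edge. ∎

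**Theorem 3.** Let $\mathcal C$ be a hereditary class. If $\mathrm{cvc}$ is bounded on $\mathcal C$, the prescribed version can be solved on $\mathcal C$ in incremental polynomial time. Otherwise, every such hypergraph $H$ is encoded by a pair $(G,R)$ with $G\in\mathcal C$.

*Proof.* The first part follows from Theorem 1 and Lemma 7. For the second, (F1) shows that $\mathrm{vc}$ or $\kappa$ is unbounded.

If $\mathrm{vc}$ is unbounded, apply (F4) and Lemma 8. In the bipartite case, use item 3 with $X$ independent and all components being single vertices.

If $\kappa$ is unbounded, take a graph in $\mathcal C$ in which the components of some induced subgraph shatter a set of size $|X|+1$. Identify this set with $X\cup\{x_0\}$. By Observation 3, it is disjoint from the components. Choose a component $T_0$ adjacent to the whole set, and for each edge $e$ a component $T_e$ adjacent within it exactly to $e$. Together with $X$, they induce a graph as in item 3. ∎

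The second part gives no bound on the size of $G$. It proves transversal-hardness whenever the encoding can be built in polynomial time. For two broad families of classes this is automatic, and no vertices need to be prescribed.

**Theorem 4.** Let $\mathcal C$ be a class that is closed under induced minors, or a hereditary class that omits some star. If $\mathcal C$ omits a split graph and a co-bipartite graph, then minimal CDS can be enumerated on $\mathcal C$ in incremental polynomial time. Otherwise, the problem is transversal-hard on $\mathcal C$.

*Proof.* Hardness follows from items 1 and 2 of Lemma 8. Suppose that $\mathcal C$ omits a split and a co-bipartite graph. It also omits a bipartite graph, namely a star or the 1-subdivision of any omitted graph. So $\mathrm{vc}$ is bounded by (F4).

If a star is omitted, Corollary 1 applies. Otherwise $\mathcal C$ is closed under contraction. By Observation 3, contracting the components of $G[U]$ turns a set of size at least two shattered by components into one shattered by vertex neighborhoods. So $\kappa$ is bounded as well, and Theorem 1 applies. ∎

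Split graphs and co-bipartite graphs are both closed under induced minors, which gives the following.

**Corollary 2.** On graphs without $H$ as an induced minor, minimal CDS can be enumerated in incremental polynomial time if $H$ is both split and co-bipartite. For every other $H$, the problem is transversal-hard.

Theorem 2 does not extend to the next standard level of sparsity unless dualization is output-polynomial.

**Proposition 1.** Enumerating minimal CDS is transversal-hard on a class of bounded expansion.

*Proof.* Take the incidence graph of $H$ and add a vertex adjacent to all of $X$. If the result has $q$ vertices, subdivide each of its edges $q$ times. Let $R$ be the set of all vertices outside $X$, and attach a leaf to each of them. Lemma 7 and item 3 of Lemma 8 give the reduction. Graphs obtained by subdividing every edge of a $q$-vertex graph $q$ times form a standard class of bounded expansion [19], and attaching leaves preserves this property. ∎

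Our algorithms avoid the *extension problem*, which asks whether a given set $U$ is contained in a minimal CDS. This problem is hard even in its simplest case.

**Proposition 2.** The extension problem is NP-complete for $|U|=1$. Hence, parameterized by $|U|$, it is not in W[3] unless P = NP.

*Proof.* Membership in NP is clear. Given a CNF formula with nonempty clauses, start with a path $y',y,u,z,z'$. For each variable, add adjacent vertices $x_i$ and $\bar x_i$, with $x_i$ adjacent to $y$ and $\bar x_i$ adjacent to $z$. For each clause, add a vertex adjacent to its literals. Let $U=\{u\}$.

For a satisfying assignment, $y,u,z$ and the true literals form a CDS $D$, and $D\setminus\{u\}$ is disconnected. By Observation 1, every minimal CDS inside $D$ contains $u$.

Conversely, let $D$ be a minimal CDS containing $u$. It contains the cut vertices $y$ and $z$, so $D\setminus\{u\}$ is dominating. It must therefore be disconnected, with $y$ and $z$ in different components. Hence $D$ contains no pair $x_i,\bar x_i$. Every clause vertex has a neighbor in $D$, so making the literals in $D$ true satisfies the formula. The last claim follows from W[3] ⊆ XP. ∎

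## 7 Conclusions and Open Problems

Connected VC-dimension separates the hereditary classes on which connected domination, with prescribed vertices, can be enumerated in incremental polynomial time from those that encode all hypergraphs. For classes closed under induced minors, split and co-bipartite graphs are the only obstructions. Of the questions in [1], we have answered the one on polynomial delay for all classes excluding a topological minor, and the one on W[3] in general. We have not narrowed the gap between the bounds on the maximum number of minimal CDS.

The algorithm of Theorem 1 stores all solutions, and its exponent is far from practical. Can the exponent be made linear in $d$, and is polynomial space enough? Polynomial delay for all classes of bounded $\mathrm{cvc}$ would imply polynomial delay for hypergraphs of bounded rank, but disk graphs are a natural intermediate case. We also ask whether the delay in Theorem 2 can be improved to $f(h)\,n^{O(1)}$.

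## References

1. F. N. Abu-Khzam, H. Fernau, B. Gras, M. Liedloff, K. Mann. Enumerating connected dominating sets. arXiv:2205.00086, 2022.
2. P. Assouad. Densité et dimension. *Ann. Inst. Fourier* 33(3), 1983.
3. N. Bousquet, A. Lagoutte, Z. Li, A. Parreau, S. Thomassé. Identifying codes in hereditary classes of graphs and VC-dimension. *SIAM J. Discrete Math.* 29(4), 2015.
4. J. Brunner et al. (MIT Hardness Group). ETH is dead, long live SH. arXiv:2611.02650, 2026.
5. E. Castelo, O. Defrain, G. C. M. Gomes. Enumerating minimal dominating sets and variants in chordal bipartite graphs. arXiv:2502.14611, 2025.
6. B. Courcelle. Linear delay enumeration and monadic second-order logic. *Discrete Appl. Math.* 157(12), 2009.
7. T. Eiter, G. Gottlob, K. Makino. New results on monotone dualization and generating hypergraph transversals. *SIAM J. Comput.* 32(2), 2003.
8. M. L. Fredman, L. Khachiyan. On the complexity of dualization of monotone disjunctive normal forms. *J. Algorithms* 21(3), 1996.
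9. M. M. Kanté, V. Limouzy, A. Mary, L. Nourine. On the enumeration of minimal dominating sets and related notions. *SIAM J. Discrete Math.* 28(4), 2014.
10. B. Keszegh. Coloring intersection hypergraphs of pseudo-disks. arXiv:1711.05473, 2017.
11. L. Khachiyan, E. Boros, K. Elbassioni, V. Gurvich. On the dualization of hypergraphs with bounded edge-intersections and other related classes of hypergraphs. *Theoret. Comput. Sci.* 382(2), 2007.
12. Y. Kobayashi, K. Kurita, K. Mann, Y. Matsui, H. Ono. Enumerating minimal vertex covers and dominating sets with capacity and/or connectivity constraints. arXiv:2308.16426, 2023.
13. Y. Kobayashi, K. Kurita, K. Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.
14. E. L. Lawler, J. K. Lenstra, A. H. G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM J. Comput.* 9(3), 1980.
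15. D. Lokshtanov, M. Pilipczuk, S. Saurabh. Below all subsets for minimal connected dominating set. *SIAM J. Discrete Math.* 32(3), 2018.
16. W. Mader. Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte. *Abh. Math. Sem. Univ. Hamburg* 37, 1972.
17. A. Mary. Enumeration of minimal transversals of hypergraphs of bounded VC-dimension. arXiv:2407.00694, 2024.
18. S. Moran, A. Yehudayoff. Sample compression schemes for VC classes. *J. ACM* 63(3), 2016.
19. J. Nešetřil, P. Ossona de Mendez. *Sparsity*. Springer, 2012.
20. R. Thomas, P. Wollan. An improved linear edge bound for graph linkages. *European J. Combin.* 26, 2005.
21. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
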